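# A short proof that the modified Witten genus is a Jacobi form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsenko attached to every complex vector bundle over a compact complex manifold a function of two variables, the modified Witten genus, and proved that it is a Jacobi form. We derive this theorem from the product for the odd theta function by comparing two Taylor coefficients. The Weierstrass functions, the higher Eisenstein series and the transformation law of $G_2$ are not used.

## Introduction

The two-variable elliptic genus of a compact complex manifold $M$ of dimension $d$ is a weak Jacobi form of weight $0$ and index $d/2$, provided that $c_1(M)=0$ (see [Hö], [KYY], [BL], [G2]). Its analogue for a vector bundle $E$ is automorphic when $c_1(E)=0$ and $p_1(E)=p_1(M)$ (see [KM], [Li]). Gritsenko removed these hypotheses by inserting correction factors into the integrand. If $E$ has rank $r$, his *modified Witten genus* $\chi(M,E;\tau,z)$ becomes a weak Jacobi form of weight $0$ and index $d/2$ after multiplication by $(\vartheta/\eta)^{d-r}$. This is Theorem 1.2 of [G1], and §1 below contains a self-contained proof of it.

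The argument in [G1] expands $\log\vartheta$ and all derivatives of $\wp$ in terms of the Eisenstein series $G_{2k}$. It deduces an addition formula for $\vartheta$, and then uses the modularity and the pole orders of the functions in that formula.

None of these expansions is needed. The genus is built from two power series $f$ and $g$, and the correction factors make
$$f=1+O(x^2),\qquad g=1+O(x^4).$$
Up to a rescaling of $x$, the Jacobi group can only replace $(f,g)$ by $(e^{\alpha x+\beta x^2}f,\ e^{\beta x^2}g)$. The shape of $g$ forces $\beta=0$, and the shape of $f$ forces $\alpha=0$. This gives all the functional equations at once. The substitution $x\mapsto(\vartheta/\eta^3)x$ then gives holomorphy and the condition at the cusp. So the general theorem requires no more function theory than the Calabi–Yau case. In §2 we note that the argument also covers Gritsenko's $\hat A_2^{(2)}$-genus.

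The ingredients have the following sources. Modularity was deduced directly from the theta transformation law in [B], [BL] and [Li], under hypotheses on characteristic classes that cancel the factors $e^{\alpha x}$ and $e^{\beta x^2}$. Written with the Weierstrass $\sigma$-function, $1/g$ is the series of the Witten genus (see [Z], [HBJ]) and $f/g$ is a case of Krichever's series [K]. The rescaling is the usual passage between normalised and unnormalised genera (see [BL, §2] and compare [L]). The closest earlier statement is [G1, Proposition 1.5]. It contains the conclusion of our Proposition 1.4, but it is given there without proof, after the theorem has been established. The contribution of this note is to obtain that conclusion from the normalisation alone and to base the whole proof on it. A later account of the modified genus is [G3], whose text I have not been able to consult.

## §1. Modularity of the modified Witten genus

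Let $E$ be a complex vector bundle of rank $r$ over a compact complex manifold $M$ of dimension $d$, and let $T$ be the holomorphic tangent bundle. For $\tau$ in the upper half-plane $\mathbb H$ and $z\in\mathbb C$ put
$$q=e^{2\pi i\tau},\qquad w=2\pi iz,\qquad y=e^{w}.$$
With $\Lambda_sE=\sum_k s^k\Lambda^kE$ and $S_sE=\sum_k s^kS^kE$, set
$$\mathbf E_{q,y}=\bigotimes_{n\ge1}\Bigl(\Lambda_{-y^{-1}q^{n-1}}E^*\otimes\Lambda_{-yq^n}E\otimes S_{q^n}(T\oplus T^*)\Bigr).$$

**Definition 1.1** ([G1]). The *modified Witten genus* of $E$ is
$$
\begin{aligned}
\chi(M,E;\tau,z)=q^{(r-d)/12}y^{r/2}\int_M\ &e^{(c_1(E)-c_1(T))/2}\,\operatorname{ch}(\mathbf E_{q,y})\operatorname{td}(T)\\
&\times\exp\Bigl(\bigl(p_1(E)-p_1(T)\bigr)G_2(\tau)-\frac{c_1(E)}{2\pi i}\,\frac{\vartheta_z(\tau,z)}{\vartheta(\tau,z)}\Bigr).
\end{aligned}
$$

Here $p_1=c_1^2-2c_2$, $\vartheta_z=\partial\vartheta/\partial z$, and
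$$\vartheta(\tau,z)=q^{1/8}(y^{1/2}-y^{-1/2})\prod_{n\ge1}(1-q^ny)(1-q^ny^{-1})(1-q^n),$$
$$G_2(\tau)=-\frac1{24}+\sum_{n\ge1}\sigma_1(n)q^n=-\frac1{24}+\sum_{n\ge1}\frac{q^n}{(1-q^n)^2}.$$
We also write $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$. For $E=T$ and $c_1(T)=0$ the definition gives the ordinary elliptic genus.

**Theorem 1.2** (Gritsenko). *For all $M$ and $E$ as above,*
$$\Phi(\tau,z)=\chi(M,E;\tau,z)\Bigl(\frac{\vartheta(\tau,z)}{\eta(\tau)}\Bigr)^{d-r}$$
*is a weak Jacobi form of weight $0$ and index $d/2$.*

*Remark.* The manifold enters Definition 1.1 only through $e^{-c_1(T)/2}\operatorname{td}(T)=\hat A(M)$, the bundle $T\oplus T^*\cong T_{\mathbb R}M\otimes\mathbb C$, and $p_1$. Read in this way, the definition and the proof below apply to any closed oriented manifold of real dimension $2d$. One lets $\pm t_1,\dots,\pm t_d$ be the Chern roots of $T_{\mathbb R}M\otimes\mathbb C$, which is legitimate because the series $g$ below is even. This includes the almost complex and $\mathrm{Spin}^c$ cases mentioned in [G1].

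Let us fix the terminology (see [EZ], [G1]). For $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ put
$$j=C\tau+D,\qquad \gamma\tau=\frac{A\tau+B}{j},\qquad \kappa=\frac{C}{4\pi i j}.$$
Let $L_\tau=2\pi i(\mathbb Z\tau+\mathbb Z)$. In the variable $w$, a *weak Jacobi form* of weight $k\in\mathbb Z$ and index $m\in\frac12\mathbb Z$ is a holomorphic function $\phi_\tau(w)$ on $\mathbb H\times\mathbb C$ which satisfies
$$\phi_\tau\bigl(w+2\pi i(\lambda\tau+\mu)\bigr)=(-1)^{2m(\lambda+\mu)}q^{-m\lambda^2}e^{-2m\lambda w}\phi_\tau(w)\qquad(\lambda,\mu\in\mathbb Z),\tag{1.1}$$
$$\phi_{\gamma\tau}(w/j)=j^k e^{2m\kappa w^2}\phi_\tau(w)\qquad(\gamma\in SL_2(\mathbb Z)),\tag{1.2}$$
and has a Fourier expansion in the monomials $q^ny^l$ with $n\ge0$ and $l\in m+\mathbb Z$.

The only example we need is the classical one,
$$\theta(w)=\theta_\tau(w)=\frac{\vartheta(\tau,z)}{\eta(\tau)^3}=(e^{w/2}-e^{-w/2})\prod_{n\ge1}\frac{(1-q^ne^w)(1-q^ne^{-w})}{(1-q^n)^2}.$$
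It is holomorphic in $(q,w)$ for $|q|<1$ and $w\in\mathbb C$. It is odd in $w$, and its zeros are simple and form the lattice $L_\tau$. The factor in front is $w+w^3/24+\cdots$, and the $n$-th factor of the product is $1-q^n(1-q^n)^{-2}w^2+\cdots$. Hence
$$\theta(w)=w-G_2(\tau)w^3+O(w^5).\tag{1.3}$$
Nothing else about $G_2$ will be used.

*The function $\theta$ satisfies (1.1) and (1.2) with $k=-1$ and $m=\frac12$.* For completeness we recall the standard argument; primes denote $\partial/\partial w$. The product gives $\theta(w+2\pi i)=-\theta(w)$ and $\theta(w+2\pi i\tau)=-q^{-1/2}e^{-w}\theta(w)$, and (1.1) follows by iteration. Since $jL_{\gamma\tau}=L_\tau$, the quotient $h(w)=\theta_{\gamma\tau}(w/j)/\theta_\tau(w)$ is entire, even and nowhere zero, with $h(0)=j^{-1}$. By (1.1) the entire function $(h'/h)'$ is $L_\tau$-periodic, hence constant. Thus $h=j^{-1}e^{cw^2}$ for some $c$. By (1.1) again, the shift $w\mapsto w+2\pi ij$ multiplies $h$ by a constant times $e^{Cw}$. So $4\pi ijc=C$, that is, $c=\kappa$.

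Since $\vartheta/\eta=\eta^2\theta$, and $\eta^2$ is a modular form of weight $1$ with a character $v_\eta^2$, the theorem has the following consequence.

**Corollary 1.3** ([G1]). *The function $\chi(M,E;\tau,z)$ transforms with weight $0$, index $r/2$ and character $v_\eta^{2(r-d)}$. It is holomorphic if $r\ge d$. If $r<d$, its poles lie on $z\in\mathbb Z\tau+\mathbb Z$ and have order at most $d-r$.*

*Proof of Theorem 1.2.* Let $x_1,\dots,x_r$ and $t_1,\dots,t_d$ be the Chern roots of $E$ and $T$. For power series $f(x)$ and $g(x)$ with constant term $1$, put
$$\langle f,g\rangle=\int_M\frac{f(x_1)\cdots f(x_r)}{g(t_1)\cdots g(t_d)}.$$
The integral picks out the terms of degree $d$. So $\langle f,g\rangle$ is a fixed polynomial in finitely many coefficients of $f$ and $g$, and
$$\langle f(sx),g(sx)\rangle=s^d\langle f,g\rangle\qquad(s\in\mathbb C).\tag{1.4}$$

In the first line of Definition 1.1, a root $x$ of $E$ contributes the factor
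$$q^{1/12}e^{(w+x)/2}\prod_{n\ge1}(1-q^{n-1}e^{-w-x})(1-q^ne^{w+x})=\eta^2\theta(w+x),$$
and a root $t$ of $T$ contributes
$$q^{-1/12}e^{-t/2}\,\frac{t}{1-e^{-t}}\prod_{n\ge1}\frac1{(1-q^ne^{t})(1-q^ne^{-t})}=\frac{t}{\eta^2\theta(t)}.$$
The second line also splits over the roots, because $c_1$ is their sum and $p_1$ is the sum of their squares. For $w\notin L_\tau$ we obtain $\chi=\eta^{2(r-d)}\theta(w)^r\langle f_{\tau,w},g_\tau\rangle$, that is,
$$\Phi=\theta(w)^d\,\langle f_{\tau,w},g_\tau\rangle,\tag{1.5}$$
where
$$f_{\tau,w}(x)=\frac{\theta(w+x)}{\theta(w)}\exp\Bigl(G_2(\tau)x^2-\frac{\theta'(w)}{\theta(w)}\,x\Bigr),\qquad g_\tau(x)=\frac{\theta(x)}{x}\exp\bigl(G_2(\tau)x^2\bigr).$$
The linear term of $f_{\tau,w}$ visibly cancels, and the quadratic term of the even series $g_\tau$ cancels by (1.3). Thus
$$f_{\tau,w}=1+O(x^2),\qquad g_\tau=1+O(x^4).\tag{1.6}$$
These two normalisations determine how the series transform.

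**Proposition 1.4.** *Let $\gamma\in SL_2(\mathbb Z)$, $\omega\in L_\tau$ and $w\notin L_\tau$. Put $\tilde\tau=\gamma\tau$ and $\tilde w=(w+\omega)/j$. Then*
$$f_{\tilde\tau,\tilde w}(x/j)=f_{\tau,w}(x),\qquad g_{\tilde\tau}(x/j)=g_\tau(x).$$

*Proof.* The transformation laws of $\theta$ give
$$\theta_{\tilde\tau}(\tilde w+x/j)=e^{a+bx+\kappa x^2}\theta_\tau(w+x),\qquad \theta_{\tilde\tau}(x/j)=j^{-1}e^{\kappa x^2}\theta_\tau(x),$$
with $a$ and $b$ independent of $x$. Therefore
$$f_{\tilde\tau,\tilde w}(x/j)=e^{\alpha x+\beta x^2}f_{\tau,w}(x),\qquad g_{\tilde\tau}(x/j)=e^{\beta x^2}g_\tau(x)$$
for some $\alpha$, with the same number $\beta=\kappa+j^{-2}G_2(\tilde\tau)-G_2(\tau)$ in both equations. Now use (1.6) on both sides. The coefficient of $x^2$ in the second equation gives $\beta=0$. The coefficient of $x$ in the first gives $\alpha=0$. ∎

We return to the theorem. By Proposition 1.4 and (1.4),
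$$\langle f_{\tilde\tau,\tilde w},g_{\tilde\tau}\rangle=j^d\langle f_{\tau,w},g_\tau\rangle.$$
So the bracket in (1.5) has weight $d$ and index $0$, while $\theta^d$ has weight $-d$ and index $d/2$. Hence, for $w\notin L_\tau$, the function $\Phi$ satisfies (1.1) and (1.2) with $k=0$ and $m=d/2$.

Next apply (1.4) with $s=\theta(w)$. It gives $\Phi=\langle f_{\tau,w}(sx),g_\tau(sx)\rangle$. By Taylor's formula,
$$f_{\tau,w}(sx)=\Bigl(1+\sum_{n\ge1}\theta^{(n)}(w)\,s^{n-1}\frac{x^n}{n!}\Bigr)\exp\bigl(G_2(\tau)s^2x^2-\theta'(w)x\bigr),$$
and no division by $\theta(w)$ remains. Every coefficient of this series, and of $g_\tau(sx)$, is holomorphic in $(q,w)$ on $\{|q|<1\}\times\mathbb C$. Being a polynomial in these coefficients, $\Phi$ extends holomorphically to the same domain, including $q=0$ and $w\in L_\tau$.

The functional equations persist by continuity. By (1.1), $y^{-d/2}\Phi$ is then a holomorphic function of $(q,y)$ on $\{|q|<1\}\times\mathbb C^*$. Its Taylor–Laurent series gives the required Fourier expansion. ∎

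**Example 1.5** (a check of the conventions). For $d=2$, formulae (1.5) and (1.6) give
$$\Phi=\Bigl(\tfrac12(\theta\theta''-\theta'^2)+G_2\theta^2\Bigr)\int_Mp_1(E)=-\frac1{24}\bigl(y+10+y^{-1}+O(q)\bigr)\int_Mp_1(E).$$
For the tangent bundle of a K3 surface the integral is $-48$, and we recover the known $q^0$-term $2y+20+2y^{-1}$ of its elliptic genus.

## §2. Other Jacobi forms and the $\hat A_2^{(2)}$-genus

In the series $f$, the function $\theta$ may be replaced by any nonzero weak Jacobi form $\phi$ of weight $k$ and index $m$. Following [G1, (1.9)], put
$$f^\phi_{\tau,w}(x)=\frac{\phi(w+x)}{\phi(w)}\exp\Bigl(2mG_2(\tau)x^2-\frac{\phi'(w)}{\phi(w)}\,x\Bigr)=1+O(x^2).$$

**Proposition 2.1.** *The function $\phi(w)^d\langle f^\phi_{\tau,w},g_\tau\rangle$ is a weak Jacobi form of weight $(k+1)d$ and index $md$.*

*Proof.* Repeat the proof of Proposition 1.4 away from the zeros of $\phi$. By (1.1) and (1.2), the factor acquired by $f^\phi$ has the form $e^{\alpha x+2m\beta x^2}$, with the same $\beta$ as before. We know that $\beta=0$, and the linear term gives $\alpha=0$. So the bracket has weight $d$ and index $0$. Holomorphy and the Fourier expansion follow as in §1, with $s=\phi(w)$. ∎

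**Example 2.2.** The weak Jacobi form
$$\phi(w)=\frac{\theta(2w)}{\theta(w)}=(y^{1/2}+y^{-1/2})\prod_{n\ge1}(1+q^ny)(1+q^ny^{-1})(1-q^{2n-1}y^2)(1-q^{2n-1}y^{-2})$$
has weight $0$ and index $3/2$. Splitting over the Chern roots as in §1 shows that the $\hat A_2^{(2)}$-genus of [G1, Definition 3.1] equals $\eta^{-2d}\phi^r\langle f^\phi_{\tau,w},g_\tau\rangle$. Its product with $\eta^{d+r}(\eta\phi)^{d-r}$ is therefore a weak Jacobi form of weight $d$ and index $3d/2$. This is [G1, Theorem 3.1].
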